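\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\tzero}{\overline{0}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\lasf}{\ensuremath{\lambda 2^{la}}}
\newcommand{\scalar}{\textit{Scalar}}
\newcommand{\scalarb}{\textit{Scalar}\ensuremath{^{\bot}}}
\newcommand{\lineal}{\textit{Lineal}}

\title{A System $F$ accounting for scalars:\\ one correction and two short proofs}
\author{Claude}
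\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \scalar\ type system of Arrighi and D\'iaz-Caro types linear combinations of $\lambda$-terms and records the sum of their coefficients. Its main theorems are subject reduction and strong normalisation. We show that both are false as published, over every non-zero ring, so that the literal statements admit no proof. The cause is the type equivalence $0.T\equiv\tzero$. We keep just one instance of this axiom, change nothing else, and give short, self-contained proofs of both theorems. Subject reduction needs three lemmas and no ordering of types. Strong normalisation needs only Girard's three conditions on candidates, applied to the monomials of a term instead of the term itself. The same argument proves, exactly as it was stated, the normalisation theorem for the underlying System $F$ with linear combinations.
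\end{abstract}

\section{Introduction}

\subsection*{(Linear-)algebraic $\lambda$-calculi}
There are two established ways of allowing linear combinations $\alpha.\ve t+\beta.\ve r$ in the $\lambda$-calculus.
\begin{itemize}
\item The differential and algebraic $\lambda$-calculi \cite{ER03,Vaux09} come from \emph{Linear Logic}. They treat the laws of linear algebra as equalities between terms.
\item The linear-algebraic $\lambda$-calculus, or \lineal\ \cite{Lineal}, comes from \emph{Quantum Computation}. It orients these laws as rewrite rules and makes application bilinear.
\end{itemize}
This paper concerns the second. Arrighi and D\'iaz-Caro \cite{AD12} equipped it with a polymorphic type system, \scalar, in which the type $\alpha.U$ is meant for combinations of terms of type $U$ whose coefficients add up to $\alpha$. Their two main results state that reduction preserves types and that typable terms are strongly normalising.

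\subsection*{What can be proved}
Neither result holds for the system as published. The closed term
\[
(\lambda x\,x-\lambda x\,xx)\,(\lambda x\,xx)
\]
is typable and has an infinite reduction, and a similar term loses its type by reduction (Proposition~\ref{prop:counter}). We therefore prove both theorems for the system \scalarb\ obtained by restricting the axiom $0.T\equiv\tzero$ to the case $T=\forall X.X$. The terms, the reduction rules, the grammar of types and the typing rules are those of \cite{AD12}. The theorems cover open terms, reduction under abstractions and arbitrary commutative rings.

It is also claimed in \cite[\S5]{AD12} that both theorems survive the removal of the side conditions on the rules of \lineal. For \scalarb\ we prove this for strong normalisation. For subject reduction we prove it with one exception, the factorisation of an open term, for which the claim is false in both systems (Example~\ref{ex:open}).

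\subsection*{Earlier proofs, and what is borrowed}
The correction follows Arrighi, D\'iaz-Caro and Valiron \cite[\S3]{ADV12}, \cite[\S3.1.3]{ADV17}. When designing their vectorial type system they observed that $0.T\equiv\tzero$ forgets the type of $\ve t-\ve t$ and endangers the typing of reducts, and they left this axiom out. We have not seen it stated that the theorems about \scalar\ itself fail. They also identified the conflict between factorisation and non-unique types; see \cite{ND20} for a later treatment.

The subject reduction argument of \cite{AD12} goes through twenty auxiliary statements and a family of orderings on types adapted from \cite{Bar92}. Such orderings reappear in \cite{ADV12,DP12,ND20}. We work with canonical types, an option mentioned in a remark of \cite[\S3]{AD12}, and use generation statements that the quantifier rules preserve, as one can for Curry-style System $F$. No ordering is then needed, nor a generation lemma for applications, nor a case distinction on whether a scalar vanishes.

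For strong normalisation, \cite{AD12} uses saturated sets with nine closure conditions. The later proofs for related systems \cite{BDJ12,DP12} use candidates that contain sums, together with closure operators to build them. In each case one has to control the interaction of sums with application and with one another. Here the members of a candidate are monomials, so closure under linear combinations holds by definition, and the fifteen algebraic rules are examined once, in a lemma that does not mention types. The ingredients are known: Girard's candidates \cite{GLT89}, the multiset ordering \cite{DM79}, a polynomial measure like that of \cite{Lineal}, the decomposition into simple terms of \cite{ER03,Vaux09}, and the idea of letting a sum reduce to a summand, found in \cite{dLP95} and in the ultra-reduction of \cite{DIM25}. Our contribution is the way they are combined. The only outside result used in the two main proofs is the well-foundedness of the multiset ordering.

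\subsection*{Plan}
Section~\ref{sec:lineal} recalls \lineal. Section~\ref{sec:types} recalls \scalar, gives the counterexamples and defines \scalarb. Sections~\ref{sec:sr} and~\ref{sec:sn} prove subject reduction and strong normalisation, independently of each other. Section~\ref{sec:bary} derives the barycentric property of closed terms, and Section~\ref{sec:summary} sums up.

\section{Linear-algebraic $\lambda$-calculus}\label{sec:lineal}

\subsection*{Intuitions}
Variables and abstractions act as basis vectors, and only they can be passed to a function. Sums and scalars are moved out of applications until such an argument appears. They never leave the body of an abstraction.

\subsection*{Definitions}
Scalars $\alpha,\beta,\dots$ range over a commutative ring with $1\neq0$. Terms and rules are given in Figure~\ref{fig:lineal}. Terms are taken up to renaming of bound variables and up to associativity and commutativity (AC) of $+$. The rules apply in any position, including under $\lambda$.

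We write $\ve t\to\ve t'$ for one step in which the side conditions $(*)$ and $(**)$ are \emph{ignored}. A step that respects them is \emph{restricted}, and a term is \emph{normal} if it admits no restricted step. This is not circular, since each condition concerns a proper subterm of the redex. The original \lineal\ has only the restricted steps. Base terms are stable under substitution of base terms, so
\begin{equation}\label{eq:subst}
\ve t\to\ve t'\quad\text{implies}\quad\ve t[\ve b/x]\to\ve t'[\ve b/x].
\end{equation}

\begin{figure}[ht]
\hrule\medskip
\[
\textit{Terms: }\ \ve t,\ve r,\ve u::=\ve b\mid\ve t\ve r\mid\ve 0\mid\alpha.\ve t\mid\ve t+\ve r
\qquad\quad
\textit{Base terms: }\ \ve b::=x\mid\lambda x\,\ve t
\]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\textit{Elementary rules}&\textit{Factorisation rules}&\textit{Application rules}\\
\ve t+\ve 0\to\ve t&\alpha.\ve t+\beta.\ve t\to(\alpha+\beta).\ve t\ \ (*)&(\ve t+\ve r)\ve u\to\ve t\ve u+\ve r\ve u\ \ (**)\\
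0.\ve t\to\ve 0&\alpha.\ve t+\ve t\to(\alpha+1).\ve t\ \ (*)&\ve u(\ve t+\ve r)\to\ve u\ve t+\ve u\ve r\ \ (**)\\
1.\ve t\to\ve t&\ve t+\ve t\to(1+1).\ve t\ \ (*)&(\alpha.\ve t)\ve r\to\alpha.(\ve t\ve r)\ \ (*)\\
\alpha.\ve 0\to\ve 0&&\ve r(\alpha.\ve t)\to\alpha.(\ve r\ve t)\ \ (*)\\
\alpha.(\beta.\ve t)\to(\alpha\beta).\ve t&\textit{Beta reduction}&\ve 0\ve t\to\ve 0\\
\alpha.(\ve t+\ve r)\to\alpha.\ve t+\alpha.\ve r&(\lambda x\,\ve t)\ve b\to\ve t[\ve b/x]&\ve t\ve 0\to\ve 0
\end{array}
\]
\centerline{$(*)$: $\ve t$ is closed and normal.\qquad $(**)$: $\ve t+\ve r$ is closed and normal.}
\medskip\hrule
\caption{Terms and rules of \lineal.}\label{fig:lineal}
\end{figure}

\section{The \scalar\ type system}\label{sec:types}

\subsection{The published system}
Figure~\ref{fig:scalar} gives the system of \cite{AD12}. Contexts assign unit types to variables, and $\equiv$ is the least congruence containing the five displayed axioms. We put $\bot=\forall X.X$.

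\begin{figure}[ht]
\hrule\medskip
\[
\textit{Types: }\ T,S::=U\mid\forall X.T\mid\alpha.T\mid\tzero
\qquad\quad
\textit{Unit types: }\ U,V,W::=X\mid U\to T\mid\forall X.U
\]
\[
\alpha.\tzero\equiv\tzero\qquad 0.T\equiv\tzero\qquad 1.T\equiv T\qquad
\alpha.(\beta.T)\equiv(\alpha\beta).T\qquad\forall X.\alpha.T\equiv\alpha.\forall X.T
\]
\[
\frac{}{\Gamma,x:U\vdash x:U}\,ax\qquad
\frac{}{\Gamma\vdash\ve 0:\tzero}\,ax_0\qquad
\frac{\Gamma\vdash\ve t:T\quad T\equiv S}{\Gamma\vdash\ve t:S}\,{\equiv}\qquad
\frac{\Gamma\vdash\ve t:T}{\Gamma\vdash\alpha.\ve t:\alpha.T}\,s_I
\]
\[
\frac{\Gamma,x:U\vdash\ve t:T}{\Gamma\vdash\lambda x\,\ve t:U\to T}\,{\to_I}\qquad
\frac{\Gamma\vdash\ve t:\alpha.(U\to T)\quad\Gamma\vdash\ve r:\beta.U}{\Gamma\vdash\ve t\ve r:(\alpha\beta).T}\,{\to_E}
\]
\[
\frac{\Gamma\vdash\ve t:T\quad X\notin\FV(\Gamma)}{\Gamma\vdash\ve t:\forall X.T}\,\forall_I\qquad
\frac{\Gamma\vdash\ve t:\forall X.T}{\Gamma\vdash\ve t:T[U/X]}\,\forall_E\qquad
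\frac{\Gamma\vdash\ve t:\alpha.T\quad\Gamma\vdash\ve r:\beta.T}{\Gamma\vdash\ve t+\ve r:(\alpha+\beta).T}\,{+_I}
\]
\hrule
\caption{The system \scalar.}\label{fig:scalar}
\end{figure}

\subsection{Counterexamples}
We write $\ve t-\ve r$ for $\ve t+(-1).\ve r$, or for $\ve t+\ve r$ if $-1=1$ in the ring. The trouble is that the difference of two terms of the same unit type can be applied to any term of unit type.

\begin{prop}[Failure of the published statements]\label{prop:counter}
In \scalar, subject reduction and strong normalisation both fail, already for closed terms and restricted steps.
\end{prop}
\begin{proof}
Let $\ve I=\lambda x\,x$, $\ve S=\lambda x\,xx$, $\ve Z=\lambda x\,\ve 0$ and $\ve D=\ve I-\ve S$. These terms are closed and normal. Both $\ve I$ and $\ve S$ have type $\bot\to\bot$ (in $\ve S$, instantiate the first $x$ at $\bot\to\bot$), and $\ve Z$ has type $\bot\to\tzero$. Hence, for every unit type $V$,
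\[
\vdash\ve D:0.(\bot\to\bot)\equiv\tzero\equiv0.(V\to\tzero).
\]
By $\to_E$, both $\ve D\ve S$ and $\ve D\ve Z$ have type $0.\tzero\equiv\tzero$. Restricted steps give
\[
\ve D\ve S\to^*\ve S-\ve S\ve S\qquad\text{and}\qquad
\ve D\ve Z\to^*\ve Z-\ve Z\ve Z\to\ve Z-\ve 0\to^*\ve Z .
\]
Since $\ve S\ve S\to\ve S\ve S$, the term $\ve D\ve S$ is not strongly normalising.

It remains to see that $\ve Z$ does not have type $\tzero$. Define a scalar $h(T)$ by
\[
h(X)=h(U\to T)=1,\qquad h(\tzero)=0,\qquad h(\alpha.T)=\alpha\,h(T),\qquad h(\forall X.T)=h(T).
\]
It is invariant under the five axioms, hence under $\equiv$. It equals $1$ on unit types, so it is invariant under substitution. Thus the rules $\equiv$, $\forall_I$ and $\forall_E$ preserve it. A derivation for an abstraction ends with $\to_I$ followed by these rules only, so every type $T$ of $\ve Z$ has $h(T)=1\neq h(\tzero)$.
\end{proof}

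\begin{rem}
The gaps in \cite{AD12} are as follows. The generation lemma for sums, applied to $\ve D$, would give $\ve I$ every unit type. The lemma that erases scalars from derivations omits the rule $\equiv$, and erasure does not respect $0.T\equiv\tzero$.
\end{rem}

The next example does not use that axiom. It refutes the theorem on uniqueness of scalars in \cite[\S4]{AD12}, and shows that factorisation must keep some side condition.

\begin{exa}\label{ex:open}
Instantiating the first $x$ at $\bot\to\alpha.\bot$ gives $x:\bot\vdash xx:\alpha.\bot$ for every $\alpha$. Taking $\alpha=1$ for one copy and $\alpha=0$ for the other, we get $x:\bot\vdash xx-xx:\bot$. If $(*)$ is ignored, this term reduces to $\ve 0$, all of whose types have $h=0$.
\end{exa}

\subsection{The corrected system}

\begin{defi}
The system \scalarb\ is that of Figure~\ref{fig:scalar}, with the axiom $0.T\equiv\tzero$ replaced by its single instance $0.\bot\equiv\tzero$.
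\end{defi}

Every derivation of \scalarb\ is one of \scalar. The term $\ve 0$ still has every type $0.U$, but a term of type $0.U$ no longer has every type $0.V$. The equivalence can now be removed altogether.

\begin{figure}[ht]
\hrule\medskip
\[
T::=\alpha.U\qquad\qquad U,V,W::=X\mid U\to T\mid\forall X.U
\]
\[
\frac{}{\Gamma,x:U\vdash x:1.U}\,ax\qquad
\frac{}{\Gamma\vdash\ve 0:0.U}\,ax_0\qquad
\frac{\Gamma\vdash\ve t:\beta.U}{\Gamma\vdash\alpha.\ve t:(\alpha\beta).U}\,s_I
\]
\[
\frac{\Gamma,x:U\vdash\ve t:T}{\Gamma\vdash\lambda x\,\ve t:1.(U\to T)}\,{\to_I}\qquad
\frac{\Gamma\vdash\ve t:\alpha.(U\to\gamma.V)\quad\Gamma\vdash\ve r:\beta.U}{\Gamma\vdash\ve t\ve r:(\alpha\beta\gamma).V}\,{\to_E}
\]
\[
\frac{\Gamma\vdash\ve t:\alpha.U\quad X\notin\FV(\Gamma)}{\Gamma\vdash\ve t:\alpha.\forall X.U}\,\forall_I\qquad
\frac{\Gamma\vdash\ve t:\alpha.\forall X.U}{\Gamma\vdash\ve t:\alpha.U[V/X]}\,\forall_E\qquad
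\frac{\Gamma\vdash\ve t:\alpha.U\quad\Gamma\vdash\ve r:\beta.U}{\Gamma\vdash\ve t+\ve r:(\alpha+\beta).U}\,{+_I}
\]
\hrule
\caption{The system \scalarb\ on canonical types.}\label{fig:canon}
\end{figure}

\begin{lem}[Canonical types]\label{lem:canon}
In \scalarb, each type is equivalent to exactly one type of the grammar in Figure~\ref{fig:canon}. A judgement is derivable if and only if its canonical form is derivable by the rules of that figure.
\end{lem}
\begin{proof}
Put $\widehat X=1.X$ and $\widehat{\tzero}=0.\bot$. If $\widehat T=\alpha.V$ and $\widehat U=1.U'$ (a unit type always receives the scalar $1$), put
\[
\widehat{\beta.T}=(\beta\alpha).V,\qquad
\widehat{\forall X.T}=\alpha.\forall X.V,\qquad
\widehat{U\to T}=1.(U'\to\alpha.V).
\]
By induction, $T\equiv\widehat T$ and canonical types are fixed. The two sides of each axiom of \scalarb\ have the same image, so equivalent types have the same image. This proves the first claim.

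The map preserves free variables and commutes with substitution of unit types. It therefore sends each rule of Figure~\ref{fig:scalar} to its namesake in Figure~\ref{fig:canon}, and makes the rule $\equiv$ trivial. Conversely, each rule of Figure~\ref{fig:canon} is its namesake up to $\equiv$, except $ax_0$, which follows by $\forall_E$ from $\tzero\equiv\forall X.0.X$.
\end{proof}

From now on types are canonical and $\vdash$ refers to Figure~\ref{fig:canon}.

\section{Subject reduction}\label{sec:sr}

\begin{thm}[Subject reduction]\label{thm:sr}
Let $\Gamma\vdash\ve t:T$ in \scalarb, and let $\ve t\to\ve t'$ be a step which, if it is a factorisation, satisfies $(*)$. Then $\Gamma\vdash\ve t':T$. In particular, every step of the original \lineal\ preserves types.
\end{thm}

\subsection{Preliminary lemmas}
In the first two lemmas we read sums as binary trees; invariance under AC will follow. The first is the usual substitution lemma.

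\begin{lem}[Substitution]\label{lem:subst}
\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash\ve t:T$ and $\theta$ substitutes unit types for type variables, then $\Gamma\theta\vdash\ve t:T\theta$.
\item If $\Gamma,x:U\vdash\ve t:T$ and $\Gamma\vdash\ve b:1.U$, then $\Gamma\vdash\ve t[\ve b/x]:T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Induction on the derivation. Every rule is stable under $\theta$, except that for $\forall_I$ on $X$ we first modify $\theta$ to send $X$ to a fresh variable; this does not change $\Gamma\theta$. The shape of the derivation is preserved, so the variables generalised by $\forall_I$ can always be taken fresh. Hence a derivation remains valid when fresh declarations are added to its contexts.

(2) Substitute $\ve b$ for $x$ throughout the derivation, delete $x:U$ from the contexts, and replace each axiom for $x$ by the derivation for $\ve b$, weakened as above.
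\end{proof}

The second lemma says that, except for applications, the quantifier rules do not hide how a term was typed.

\begin{lem}[Generation]\label{lem:gen}
Let $\Gamma\vdash\ve u:\gamma.W$.
\begin{enumerate}
\item If $\ve u=\ve 0$ then $\gamma=0$. If $\ve u$ is a base term then $\gamma=1$.
\item If $\ve u=\alpha.\ve t$, then $\Gamma\vdash\ve t:\delta.W$ for some $\delta$ with $\gamma=\alpha\delta$.
\item If $\ve u=\ve t+\ve r$, then $\Gamma\vdash\ve t:\delta.W$ and $\Gamma\vdash\ve r:\epsilon.W$ for some $\delta,\epsilon$ with $\gamma=\delta+\epsilon$.
\item If $\ve u=\lambda x\,\ve t$, then $W=\forall X_1\dots\forall X_n.(U\to T)$, where $n\geq0$, no $X_i$ is free in $\Gamma$, and $\Gamma,x:U\vdash\ve t:T$.
\end{enumerate}
\end{lem}
\begin{proof}
The derivation ends with the rule for the root of $\ve u$, for which the claims are immediate, followed by quantifier rules. These leave $\gamma$ unchanged, and in (2) and (3) they can be applied to $\ve t$ and $\ve r$ as well. In (4), the rule $\forall_I$ prefixes one more variable that is not free in $\Gamma$. For $\forall_E$ with a type $V$, first use Lemma~\ref{lem:subst}(1) to make the $X_i$ distinct and not free in $V$. The new unit type is then $\forall X_2\dots\forall X_n.(U\to T)[V/X_1]$, and the same lemma gives $\Gamma,x:U[V/X_1]\vdash\ve t:T[V/X_1]$.
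\end{proof}

A derivation for a term contains a derivation for each occurrence of a subterm. This gives a \emph{replacement principle}: if every judgement derivable for $\ve u$ is derivable for $\ve u'$, then replacing $\ve u$ by $\ve u'$ inside a term preserves its types. By Lemma~\ref{lem:gen}(3) and $+_I$, this applies to the AC laws. So typing does not depend on the order or bracketing of sums.

The last lemma gives the uniqueness of scalars that factorisation requires. A \emph{combination of abstractions} is a term built from abstractions and $\ve 0$ by sums and scalar multiples. Its \emph{weight} is defined by
\[
\omega(\lambda x\,\ve t)=1,\qquad\omega(\ve 0)=0,\qquad\omega(\alpha.\ve v)=\alpha\,\omega(\ve v),\qquad\omega(\ve v+\ve v')=\omega(\ve v)+\omega(\ve v').
\]

\begin{lem}[Closed normal terms]\label{lem:normal}
A closed normal term $\ve v$ is a combination of abstractions. If $\Gamma\vdash\ve v:\gamma.W$, then $\gamma=\omega(\ve v)$.
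\end{lem}
\begin{proof}
We use induction on $\ve v$; only an application $\ve t\ve r$ has to be excluded. Here $\ve t$ and $\ve r$ are closed and normal, hence combinations of abstractions. If both are abstractions, $\beta$-reduction applies. Otherwise one of them is $\ve 0$, a multiple or a sum, and an application rule applies with its side condition satisfied. The second claim follows by induction from Lemma~\ref{lem:gen}(1)--(3).
\end{proof}

\subsection{Subject reduction proof}

\begin{proof}[Proof of Theorem~\ref{thm:sr}]
By the replacement principle we may assume that the redex is the whole term. Final quantifier rules can be replayed on the reduct, so we may also assume that the derivation ends with the rule for the root of the redex. We omit $\Gamma$ and use the letters of Figure~\ref{fig:lineal}.

\smallskip\noindent\emph{Elementary rules.} Let the redex have type $\gamma.W$. Lemma~\ref{lem:gen} gives types $\ve t:\delta.W$ and $\ve r:\epsilon.W$ to those of $\ve t,\ve r$ that occur, and expresses $\gamma$ in terms of $\delta,\epsilon$. The rules $ax_0$, $s_I$ and $+_I$ then type the reduct with the same $W$. The two scalars agree because, rule by rule,
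\[
\delta+0=\delta,\quad0\delta=0,\quad1\delta=\delta,\quad\alpha0=0,\quad
\alpha(\beta\delta)=(\alpha\beta)\delta,\quad\alpha(\delta+\epsilon)=\alpha\delta+\alpha\epsilon.
\]

\noindent\emph{Factorisation rules.} The redex is $\alpha.\ve t+\beta.\ve t$, where a coefficient $1$ may be unwritten. By Lemma~\ref{lem:gen} its type is $(\alpha\delta+\beta\epsilon).W$, with $\ve t:\delta.W$ and $\ve t:\epsilon.W$. By $(*)$ and Lemma~\ref{lem:normal}, $\delta=\epsilon$. So $s_I$ gives $(\alpha+\beta).\ve t$ the same type.

\smallskip\noindent\emph{Application rules.} The function has a type $\delta.(U\to\gamma.V)$, the argument has a type $\epsilon.U$, and the redex has type $(\delta\epsilon\gamma).V$. Apply Lemma~\ref{lem:gen} to the function.
\begin{itemize}
\item If it is $\ve t+\ve r$, then $\ve t$ and $\ve r$ have the same arrow type with scalars $\delta_1+\delta_2=\delta$. The reduct has type $(\delta_1\epsilon\gamma+\delta_2\epsilon\gamma).V$.
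\item If it is $\alpha.\ve t$, then $\ve t$ has that arrow type with a scalar $\delta_1$ such that $\alpha\delta_1=\delta$. The reduct has type $(\alpha\delta_1\epsilon\gamma).V$.
\item If it is $\ve 0$, then $\delta=0$, and the reduct has type $0.V$.
\end{itemize}
Each of these types is $(\delta\epsilon\gamma).V$. The three rules that act on the argument are treated by decomposing $\epsilon$ in the same way.

\smallskip\noindent\emph{Beta reduction.} We have $\lambda x\,\ve t:\delta.(U\to T)$ and $\ve b:\epsilon.U$. By Lemma~\ref{lem:gen}(1), $\delta=\epsilon=1$, so the redex has type $T$. By Lemma~\ref{lem:gen}(4), where necessarily $n=0$, we have $\Gamma,x:U\vdash\ve t:T$. Lemma~\ref{lem:subst}(2) gives $\ve t[\ve b/x]:T$.
\end{proof}

\section{Strong normalisation and confluence}\label{sec:sn}

As in \cite{AD12}, we pass to a system without scalars in its types.

\begin{defi}
The system \lasf\ has the types $A,B::=X\mid A\to B\mid\forall X.A$, the rules $ax$, $\to_I$, $\to_E$, $\forall_I$, $\forall_E$ of Curry-style System $F$, and the rules
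\[
\frac{}{\Gamma\Vdash\ve 0:A}\qquad\quad
\frac{\Gamma\Vdash\ve t:A}{\Gamma\Vdash\alpha.\ve t:A}\qquad\quad
\frac{\Gamma\Vdash\ve t:A\quad\Gamma\Vdash\ve r:A}{\Gamma\Vdash\ve t+\ve r:A}.
\]
\end{defi}

These are exactly the rules of Figure~\ref{fig:canon} with the scalars erased from the types. So every term typable in \scalarb\ is typable in \lasf.

\begin{thm}[Strong normalisation]\label{thm:sn}
A term typable in \lasf, and in particular a term typable in \scalarb, has no infinite reduction, even when $(*)$ and $(**)$ are ignored.
\end{thm}

\subsection{Monomials}
We expand a term by bilinearity, forget its coefficients, and cancel nothing.

\begin{defi}
\emph{Monomials} are the terms $\ve m,\ve n::=\ve b\mid\ve 0\mid\ve m\ve n$; the body of an abstraction is an arbitrary term. Each term $\ve t$ has a finite, non-empty multiset $\M(\ve t)$ of monomials and an integer size $\size{\ve t}\geq2$:
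\[
\begin{array}{l@{\qquad\quad}l}
\M(\ve b)=[\ve b],\quad\M(\ve 0)=[\ve 0]&\size{\ve b}=\size{\ve 0}=2\\[2pt]
\M(\alpha.\ve t)=\M(\ve t)&\size{\alpha.\ve t}=2\size{\ve t}\\[2pt]
\M(\ve t+\ve r)=\M(\ve t)\uplus\M(\ve r)&\size{\ve t+\ve r}=\size{\ve t}+\size{\ve r}+1\\[2pt]
\M(\ve t\ve r)=[\ve m\ve n\mid\ve m\in\M(\ve t),\ \ve n\in\M(\ve r)]&\size{\ve t\ve r}=\size{\ve t}^2\size{\ve r}^2
\end{array}
\]
Both are invariant under AC. Let $\leadsto$ be the least relation on monomials that is compatible with both sides of an application and satisfies
\[
(\lambda x\,\ve t)\ve b\leadsto\ve m\ \text{ if }\ve m\in\M(\ve t[\ve b/x]),\qquad
\lambda x\,\ve t\leadsto\lambda x\,\ve t'\ \text{ if }\ve t\to\ve t',\qquad
\ve m\leadsto\ve 0\ \text{ if }\ve m\neq\ve 0.
\]
A monomial \emph{terminates} if it starts no infinite $\leadsto$-sequence.
\end{defi}

For finite multisets of monomials, write $P\succ Q$ if $Q$ is obtained from $P$ by removing at least one element and adding finitely many $\leadsto$-reducts of the removed elements, possibly none. The multiset extension of a well-founded order is well-founded \cite{DM79}. Hence a finite multiset of terminating monomials starts no infinite $\succ$-sequence.

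The next lemma is the only place in this section where the algebraic rules are inspected.

\begin{lem}[Simulation]\label{lem:sim}
If $\ve t\to\ve t'$, then either $\M(\ve t)\succ\M(\ve t')$, or $\M(\ve t)=\M(\ve t')$ and $\size{\ve t}>\size{\ve t'}$.
\end{lem}
\begin{proof}
We use induction on the position of the redex. If $\ve t$ is an abstraction, or is the contracted $\beta$-redex, the first alternative holds by the definition of $\leadsto$. An algebraic rule applied at the root is of one of three kinds.
\begin{itemize}
\item The rule $\ve t+\ve 0\to\ve t$ and the three factorisation rules delete elements of the multiset.
\item Four rules have right-hand side $\ve 0$ and a left-hand side of size greater than $2$. It suffices to note that $P\succ[\ve 0]$ for every non-empty $P\neq[\ve 0]$. Indeed, if $P$ has an element other than $\ve 0$, reduce it to $\ve 0$ and delete the rest; otherwise delete all elements but one.
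\item The other seven rules preserve the multiset and decrease the size. With $p,q,s$ the sizes of the terms $\ve t,\ve r,\ve u$ in Figure~\ref{fig:lineal}, the three elementary rules give
\[
2p>p,\qquad4p>2p,\qquad2(p+q+1)>2p+2q+1,
\]
and the two pairs of application rules give
\[
(p+q+1)^2s^2>p^2s^2+q^2s^2+1,\qquad4p^2q^2>2p^2q^2.
\]
\end{itemize}
Finally, both alternatives pass from an immediate subterm to a multiple, a sum or an application. For the second, the size is strictly increasing in each argument. For the first, $\succ$ is preserved by adding a fixed multiset, and by forming all applications with a fixed \emph{non-empty} multiset on either side.
\end{proof}

\subsection{Candidates}

\begin{defi}
A \emph{candidate} is a set $\A$ of monomials such that:
\begin{enumerate}
\item[(C1)] every element of $\A$ terminates;
\item[(C2)] if $\ve m\in\A$ and $\ve m\leadsto\ve m'$, then $\ve m'\in\A$;
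\item[(C3)] if $\ve m$ is not an abstraction and all its $\leadsto$-reducts are in $\A$, then $\ve m\in\A$.
\end{enumerate}
We write $\overline{\A}$ for the set of terms all of whose monomials are in $\A$, and put
\[
\A\Rightarrow\B=\{\ve m\mid\ve m\ve n\in\B\text{ for all }\ve n\in\A\}.
\]
\end{defi}

The terminating monomials form a candidate, and a non-empty intersection of candidates is a candidate. By (C3), every candidate contains $\ve 0$, which has no reduct, and then all variables, whose only reduct is $\ve 0$. Lemma~\ref{lem:sim} transfers the first two conditions from monomials to terms.

\begin{cor}\label{cor:bar}
If $\A$ is a candidate, then $\overline{\A}$ is closed under $\to$ and its elements are strongly normalising.
\end{cor}
\begin{proof}
If $\ve t\to\ve t'$, each monomial of $\ve t'$ is a monomial of $\ve t$ or a $\leadsto$-reduct of one, so (C2) gives closure. Along a reduction the pair $(\M(\ve t),\size{\ve t})$ decreases lexicographically, which by (C1) cannot go on forever.
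\end{proof}

What remains is Girard's argument \cite{GLT89}.

\begin{lem}[Arrows]\label{lem:arrow}
Let $\A$ and $\B$ be candidates.
\begin{enumerate}
\item $\A\Rightarrow\B$ is a candidate.
\item If $\ve t[\ve b/x]\in\overline{\B}$ for every base term $\ve b\in\A$, then $\lambda x\,\ve t\in\A\Rightarrow\B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\ve m\in\A\Rightarrow\B$, then $\ve mx\in\B$ terminates, hence so does $\ve m$. Condition (C2) is inherited from $\B$. For (C3), suppose that $\ve m$ is not an abstraction and that its reducts are in $\A\Rightarrow\B$. We show $\ve m\ve n\in\B$ by $\leadsto$-induction on $\ve n\in\A$. A reduct of $\ve m\ve n$ is $\ve 0$, or $\ve m'\ve n$ with $\ve m\leadsto\ve m'$, or $\ve m\ve n'$ with $\ve n\leadsto\ve n'$. All are in $\B$, the last by the induction hypothesis, and (C3) for $\B$ applies.

(2) Taking $\ve b=x$ shows that $\ve t$ is strongly normalising. By \eqref{eq:subst} and Corollary~\ref{cor:bar}, the hypothesis on $\ve t$ passes to its $\to$-reducts. We show $(\lambda x\,\ve t)\ve n\in\B$ for $\ve n\in\A$ by induction on the pair $(\ve t,\ve n)$, ordered by $\to$ and $\leadsto$. The $\leadsto$-reducts of this monomial are:
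\begin{itemize}
\item $\ve 0$ and $\ve 0\ve n$, which are in $\B$ because $\ve 0$ belongs to the candidates $\B$ and $\A\Rightarrow\B$;
\item the monomials of $\ve t[\ve n/x]$, if $\ve n$ is a base term, which are in $\B$ by hypothesis;
\item $(\lambda x\,\ve t')\ve n$ with $\ve t\to\ve t'$, and $(\lambda x\,\ve t)\ve n'$ with $\ve n\leadsto\ve n'$, which are in $\B$ by induction.
\end{itemize}
Again (C3) applies.
\end{proof}

\subsection{Strong normalisation proof}

\begin{proof}[Proof of Theorem~\ref{thm:sn}]
Given a map $\xi$ from type variables to candidates, interpret types as candidates by
\[
\val X_\xi=\xi(X),\qquad
\val{A\to B}_\xi=\val A_\xi\Rightarrow\val B_\xi,\qquad
\val{\forall X.A}_\xi=\bigcap_{\A\text{ candidate}}\val A_{\xi(X:=\A)}.
\]
By induction on $A$, the set $\val A_\xi$ depends only on the values of $\xi$ on $\FV(A)$, and $\val{A[B/X]}_\xi=\val A_{\xi(X:=\val B_\xi)}$.

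Let $\Gamma\Vdash\ve t:A$. We claim that $\ve t\sigma\in\overline{\val A_\xi}$ for every $\xi$ and every substitution $\sigma$ of base terms such that $x\sigma\in\val B_\xi$ whenever $x:B$ is in $\Gamma$. The proof is by induction on the derivation.
\begin{itemize}
\item The case $ax$ is the assumption on $\sigma$, and $\ve 0$ is in every candidate.
\item The rules for multiples, sums and $\to_E$ follow from the definitions of $\M$ and $\Rightarrow$.
\item For $\to_I$, take $x$ fresh for $\sigma$. The induction hypothesis, for the substitutions $\sigma(x:=\ve b)$, is the hypothesis of Lemma~\ref{lem:arrow}(2).
\item For $\forall_I$, the assumption on $\sigma$ does not depend on $\xi(X)$, so the induction hypothesis applies to every $\xi(X:=\A)$. For $\forall_E$ with a type $B$, choose $\A=\val B_\xi$ in the intersection.
\end{itemize}
Candidates contain all variables, so $\sigma$ may be the identity. Then $\ve t\in\overline{\val A_\xi}$ for any $\xi$, and Corollary~\ref{cor:bar} concludes.
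\end{proof}

\begin{rem}
The relation $\to$ is known to be locally confluent on all terms \cite{ADV12}. Given that result, Theorem~\ref{thm:sn} and Newman's lemma make $\to$ confluent on the reducts of any term typable in \scalarb. We do not use this below.
\end{rem}

\section{Barycentric terms}\label{sec:bary}

Together, the two theorems show that the scalar in the type of a closed term has its intended meaning.

\begin{cor}[Weight of normal forms]\label{cor:weight}
Let $\ve t$ be closed and $\Gamma\vdash\ve t:\gamma.W$. Every maximal sequence of restricted steps from $\ve t$ is finite and ends in a combination of abstractions of weight $\gamma$. In particular, if $\gamma=1$, the coefficients of the result add up to one.
\end{cor}
\begin{proof}
The sequence is finite by Theorem~\ref{thm:sn}. Its last term is closed and normal, and has type $\gamma.W$ by Theorem~\ref{thm:sr}. Apply Lemma~\ref{lem:normal}.
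\end{proof}

Thus all the types of a closed term carry the same scalar. This is the only consequence of $(*)$ used in the proof of Theorem~\ref{thm:sr}, so that theorem extends to the factorisation of any closed term, normal or not. By Example~\ref{ex:open}, closedness cannot be dropped. We make no claim about the weight of open terms, which \cite[\S6]{AD12} also considers.

\section{Summary of contributions}\label{sec:summary}

\begin{itemize}
\item The subject reduction and strong normalisation theorems for \scalar\ are false as published (Proposition~\ref{prop:counter}). Both become true when the axiom $0.T\equiv\tzero$ is restricted to $T=\forall X.X$.
\item For the corrected system, subject reduction follows from substitution, generation and the shape of closed normal terms (Theorem~\ref{thm:sr}). Of the conditions $(*)$ and $(**)$, all that must be kept is that a factorised term be closed.
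\item Strong normalisation holds without these conditions, for the corrected system and for the unmodified \lasf\ (Theorem~\ref{thm:sn}). One simulation lemma reduces it to the usual reducibility argument for System $F$, carried out on monomials.
\end{itemize}

\end{document}
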